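\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,mathrsfs,geometry,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\OO}{\mathscr O}
\newcommand{\DD}{\mathscr D}
\newcommand{\BB}{\mathbf B}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\HH}{{\rm\textbf{[H$_{\alpha,\beta}$]}}}
\newcommand{\HM}{{\rm\textbf{[H$^{M}_{\alpha,\beta}$]}}}
\newcommand{\HP}{{\rm\textbf{[B$_{\rm poly}$]}}}
\newcommand{\HO}{{\rm\textbf{[O$_{\rm link}$]}}}
\newcommand{\step}[1]{\medskip\noindent\textbf{Step #1}.}
\newcommand{\note}{\medskip\noindent\textbf{Note}. }

\begin{document}

\title[Intrinsic ultracontractivity of stable Langevin processes]
{Intrinsic ultracontractivity and uniform quasi-stationarity of kinetic Langevin processes driven by stable noises}
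\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the process $dx_t=v_tdt$, $dv_t=\BB(x_t,v_t)dt+dL_t$ in $\R^{2d}$, where $L$ is a rotationally invariant $\alpha$-stable process, and kill it when $x_t$ leaves a bounded domain $\OO$. Batisse, Guillin, Nectoux and Wu proved exponential convergence to a unique quasi-stationary distribution $\mu$, with a prefactor depending on the initial law, for measurable drifts if $\alpha>1$ and for $C^\infty$ drifts if $\alpha\le1$. We improve both the hypothesis and the conclusion. First, weak well-posedness and their theorem hold for all $\alpha\in(0,2)$ and all locally $\beta$-H\"older drifts with $\alpha+\beta>1$, which is the threshold for weak uniqueness. Second, in every dimension and for a class of domains containing all John domains and all domains with H\"older boundary, the killed kernel is comparable at each positive time to the product of the principal eigenfunction and $\mu$. The conditioned law therefore converges to $\mu$ exponentially fast in relative error, uniformly over all initial laws. In dimension $d\ge2$ we construct bounded domains on which uniformity fails. We also show that $\mu(|v|>R)$ is of exact order $R^{-1-\alpha}$.
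\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction}

\subsection{Setting}

\subsubsection{The process and its killed semigroup}
Let $d\ge1$ and $\alpha\in(0,2)$. Let $(L_t,t\ge0)$ be the L\'evy process in $\R^d$ with characteristic exponent $|\xi|^\alpha$ and L\'evy measure $\nu_\alpha(dw)=c_{\alpha,d}|w|^{-d-\alpha}dw$. We study the solution $X_t=(x_t,v_t)$ of
\begin{equation}\label{eq.sde}
dx_t=v_t\,dt,\qquad dv_t=\BB(x_t,v_t)\,dt+dL_t .
\end{equation}
It models a particle in a force field $\BB$ which receives heavy-tailed random kicks. Its semigroup is denoted by $P_t$, and its generator is
$$\mathcal L=v\cdot\nabla_x+\BB\cdot\nabla_v+\Delta_v^{\alpha/2}.$$
For an open set $U\subset\R^{2d}$, put
$$\sigma_U=\inf\{t\ge0:X_t\notin U\},\qquad P^U_tf(z)=\EE_z[f(X_t)\mathbf 1_{t<\sigma_U}].$$
Throughout, $\OO\subset\R^d$ is a bounded domain (nonempty, open and connected), $\DD=\OO\times\R^d$ and $\sigma=\sigma_\DD$. A probability measure $\mu$ on $\DD$ is a \emph{quasi-stationary distribution} if $\PP_\mu[X_t\in\cdot\,|\,t<\sigma]=\mu$ for all $t\ge0$. When $\OO$ is a metastable region, $\mu$ describes the state of the particle before it escapes.

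\subsubsection{Purpose of this work}
Batisse, Guillin, Nectoux and Wu \cite[Theorems 8 and 10]{BGNW} proved that $\mu$ exists, is unique, and satisfies
\begin{equation}\label{eq.old}
\big|\PP_\nu[X_t\in A\,|\,t<\sigma]-\mu(A)\big|\le\frac{Ce^{-\delta t}}{\nu(\varphi)}
\end{equation}
for all initial laws $\nu$ on $\DD$, where $\varphi$ is the principal eigenfunction of $P^\DD_t$. Besides growth conditions, they assume that $\BB$ is measurable if $\alpha\in(1,2)$ and $C^\infty$ if $\alpha\in(0,1]$. Since $\inf_\DD\varphi=0$, the bound \eqref{eq.old} does not provide a relaxation time valid for all starting points.

Our main result, Theorem \ref{th.iu}, is the two-sided estimate
\begin{equation}\label{eq.iu}
C_t^{-1}\varphi(z)\mu(A)\le P^\DD_t(z,A)\le C_t\,\varphi(z)\mu(A),\qquad t>0,\ z\in\DD,\ A\subset\DD,
\end{equation}
known as \emph{intrinsic ultracontractivity}, together with its consequence
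\begin{equation}\label{eq.new}
\sup_{\nu}\big|\PP_\nu[X_t\in A\,|\,t<\sigma]-\mu(A)\big|\le Ce^{-\delta t}\mu(A),\qquad t\ge1 .
\end{equation}
Thus the unbounded factor $1/\nu(\varphi)$ in \eqref{eq.old} is replaced by $\mu(A)$, with the same rate $\delta$. This holds in every dimension, for merely measurable drifts when $\alpha>1$, and under a weak geometric condition on $\OO$ which allows corners, cusps and fractal boundaries. We also prove the following.
\begin{enumerate}
\item[-] Equation \eqref{eq.sde} is weakly well-posed and strongly Feller for every $\alpha\in(0,2)$ when $\BB$ is locally $\beta$-H\"older with $\alpha+\beta>1$ (Theorem \ref{th.wp}).
\item[-] For these drifts, all the conclusions of \cite[Theorem 8]{BGNW} hold on every bounded domain. In addition, $\mu(|v|>R)$ is of order $R^{-1-\alpha}$ (Theorem \ref{th.qsd}).
\item[-] If $d\ge2$, then for each such drift there is a bounded domain on which the convergence is not uniform in $\nu$ (Theorem \ref{th.ce}). Some geometric condition is therefore needed for \eqref{eq.new}.
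\end{enumerate}

\subsection{Notation}
Points of $\R^{2d}$ are written $y$, $z=(x,v)$ or $z'=(x',v')$. The open Euclidean ball is $\mathscr B(z,r)$, and $\Leb$ is Lebesgue measure. All sets are Borel. The space $bB(\DD)$ of bounded Borel functions carries the supremum norm. We use the kinetic gauge and dilations
$$|z|_{\mathbf a}=|x|^{\frac1{1+\alpha}}+|v|,\qquad T_tz=(t^{1+1/\alpha}x,\,t^{1/\alpha}v),\qquad Q=d+\frac{2d}\alpha,$$
so that $|T_tz|_{\mathbf a}=t^{1/\alpha}|z|_{\mathbf a}$ and $\det T_t=t^Q$. For $\beta\in[0,1]$ and $A\subset\R^{2d}$, set
$$\|\BB\|_{\beta,A}=\sup_A|\BB|+\sup_{y\ne z\in A}\frac{|\BB(y)-\BB(z)|}{|y-z|_{\mathbf a}^\beta}.$$
For $\beta=0$ this is finite as soon as $\BB$ is bounded on $A$. The \emph{clearance} of a subset of $\OO$ is its distance to $\R^d\setminus\OO$. The positive constants $c,C$ may change from line to line.

\subsection{Weak solutions and localization}\label{sec.mp}
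The laws of the weak solutions of \eqref{eq.sde} are exactly the c\`adl\`ag solutions of the martingale problem for $(\mathcal L,C^2_c)$, see \cite{Kurtz}. We use three standard facts from \cite[Chapter 4]{EK}.
\begin{enumerate}
\item[(F1)] If, for every initial law, a solution exists and its one-dimensional marginals are uniquely determined, then the problem is well-posed and the solutions form a strong Markov family (Theorems 4.2 and 4.6 there).
\item[(F2)] If the problem is well-posed, so is the problem stopped on leaving an open set (Theorem 6.1 there).
\item[(F3)] If the stopped problems on an increasing sequence of open sets covering $\R^{2d}$ are well-posed and the exit times tend to infinity in probability, then the problem is well-posed (Theorem 6.3 there).
\end{enumerate}
By (F2), $P^U_t$ depends only on the values of $\BB$ in a neighborhood of $\bar U$.

\subsection{Main assumptions and examples}

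\subsubsection{Assumptions}
The first two assumptions concern the drift. Write $A_{r,R}=\{|x|\le r,\ |v|\le R\}$.
\begin{enumerate}
\item[] \HH\ $\alpha\in(0,2)$, $\beta\in[0,1]$ and $\alpha+\beta>1$. The field $\BB$ is measurable and, for all $r,R>0$,
$$\sup_{|x|\le r,\ v\in\R^d}\frac{|\BB(x,v)|}{1+|v|}<\infty\quad\text{and}\quad\|\BB\|_{\beta,A_{r,R}}<\infty .$$
\item[] \HP\ For each $r>0$, $\|\BB\|_{\beta,A_{r,R}}$ grows at most polynomially as $R\to\infty$.
\end{enumerate}
The third one concerns the domain. Fix $x_*\in\OO$. Let $\OO_n$ be the set of points that can be joined to $x_*$ by a broken line with at most $n$ segments and clearance at least $e^{-n}$. These sets are compact and increase with $n$. Since $\OO$ is polygonally connected, each point of $\OO$ is interior to some $\OO_n$. Hence each compact subset of $\OO$ lies in some $\OO_n$.
\begin{enumerate}
\item[] \HO\ For every $p>0$, $\Leb(\OO\setminus\OO_n)=O(n^{-p})$ as $n\to\infty$.
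\end{enumerate}
Changing $x_*$ shifts $n$ by a bounded amount, so \HO\ does not depend on $x_*$.

\subsubsection{Some examples}
When $\alpha>1$ we may take $\beta=0$. Then \HH\ is only a growth condition, and it implies \HP. This covers the measurable drifts of linear growth and the perturbed gradient fields of \cite{BGNW}. For any $\alpha$, globally Lipschitz drifts satisfy both assumptions with $\beta=1$, and the smooth perturbed gradient fields of \cite{BGNW} satisfy \HH. When $\alpha\le1$, both assumptions hold for $\BB=-\nabla\mathbf U(x)-v$ as soon as $\nabla\mathbf U$ is locally H\"older with an exponent larger than $\frac{1-\alpha}{1+\alpha}$.

Let $k_\OO(x)=\inf_\Gamma\int_\Gamma ds/\dist(\cdot,\partial\OO)$ be the quasi-hyperbolic distance from $x_*$ to $x$, the infimum being over rectifiable curves in $\OO$ joining these points.

\begin{proposition}\label{pr.geo}
Assumption \HO\ holds in each of the following cases.
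\begin{enumerate}
\item[a.] Near each boundary point, $\OO$ is the subgraph of a H\"older function (of any positive exponent) in suitable orthonormal coordinates.
\item[b.] $k_\OO\in L^p(\OO)$ for all $p<\infty$.
\end{enumerate}
\end{proposition}

Case a contains intervals, convex domains and Lipschitz domains. Smith and Stegenga \cite{SS} proved that if $k_\OO\le C+C|\log\dist(\cdot,\partial\OO)|$, then $e^{ck_\OO}$ is integrable for some $c>0$. John domains satisfy this logarithmic bound, so they fall under case b.

\begin{proof}
a. Write $x=(\bar x,x_d)$. Suppose that in the cylinder $\{|\bar x|<2r,|x_d|<3\ell\}$ the domain is $\{x_d<f(\bar x)\}$, where $|f|\le\ell$ and $f$ is $\vartheta$-H\"older. Finitely many smaller cylinders $\{|\bar x|<r,|x_d|<2\ell\}$ cover $\partial\OO$, and the rest of $\OO$ is compact. Let $x\in\OO$ lie in such a smaller cylinder and put $u=f(\bar x)-x_d$. The segment from $x$ to $(\bar x,-2\ell)$ has clearance at least $cu^{1/\vartheta}$, and it ends in a fixed compact subset of $\OO$. For large $n$, $x\notin\OO_n$ thus forces $u\le Ce^{-\vartheta n}$. So $\Leb(\OO\setminus\OO_n)$ decays exponentially.

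b. Write $\rho=\dist(\cdot,\partial\OO)$ and take a curve from $x_*$ to $x$ of quasi-hyperbolic length less than $\ell$. Along it, $\rho\ge\rho(x_*)e^{-\ell}$. Cut it into at most $4\ell+1$ arcs of quasi-hyperbolic length at most $1/4$. An arc starting from $b$ stays in $\mathscr B(b,\rho(b)/2)$, because leaving this ball costs at least $1/3$. Its chord therefore has clearance at least $\rho(b)/2$. Hence $x\in\OO_n$ for $n\ge4k_\OO(x)+C$, and Markov's inequality concludes.
\end{proof}

\subsection{Main challenges}
\begin{enumerate}
\item[-] \textbf{The range $\alpha\le1$}. The drift is then not a lower order perturbation of the noise, and the Duhamel formula of \cite{BGNW} is not available. We use a parametrix in which the jumps are truncated, and the drift is mollified, at scales depending on time. These two devices are due to Knopova, Kulik and Schilling \cite{KKS} in the non-degenerate case. We adapt them to the kinetic scaling.
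\item[-] \textbf{Lower bounds near the boundary}. The position is continuous, so the process cannot jump from the boundary into the bulk. We steer it along broken lines by jumps of the velocity. This construction is used in \cite[Proposition 3]{BGNW} to prove irreducibility. Here we need its cost, which is at most polynomial in the clearance for each segment.
\item[-] \textbf{Domination by $\varphi$ and $\mu$}. We balance the decay of $\varphi$ along an exhaustion of $\DD$ against the probability of surviving outside the exhausting sets. For diffusions this principle goes back to \cite{Davis,Banuelos,BB}. The bound by $\mu$ is usually obtained from a dual process, which is awkward when $\BB$ has no divergence, and our density bounds deteriorate at high speed. We argue forward in time instead, and smooth the law on the first short time interval during which the velocity is moderate and at the end of which the position is well inside $\OO$.
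\end{enumerate}

\section{Weak well-posedness and local density bounds when $\alpha+\beta>1$}

\begin{theorem}\label{th.wp}
Assume \HH\ and $|\BB(z)|\le C(1+|z|)$. For every initial law, \eqref{eq.sde} has a unique weak solution. The solutions form a strong Markov family. For $t>0$, $P_t$ is strongly Feller and $P_t(z,\cdot)\ll\Leb$ for all $z$.
\end{theorem}

\note The threshold cannot be lowered. If $\alpha+\beta<1$, there is a bounded $\beta$-H\"older function $b$ on $\R$ for which weak uniqueness fails for $dv_t=b(v_t)dt+dL_t$ \cite[Theorem 3.2]{TTW}. It then fails for \eqref{eq.sde} with $\BB(x,v)=b(v)$. We do not treat the case $\alpha+\beta=1$.
\medskip

For $\alpha>1$, Theorem \ref{th.wp} is contained in \cite[Theorems 5 and 6]{BGNW}; see \cite{HWZ,MM} for earlier results with H\"older coefficients. Marino \cite{Marino} obtained Schauder estimates for degenerate stable operators which reach part of the range $\alpha\le1$, under further constraints on $\alpha$ and $\beta$. For non-degenerate equations the condition $\alpha+\beta>1$ is well known, see \cite{KKS} and the references there.

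The theorem is deduced from the next proposition, whose explicit dependence on the size of the drift is needed later for every $\alpha$. It concerns the following situation.
\begin{enumerate}
\item[] \HM\ Assumption \HH\ holds and $\|\BB\|_{\beta,\R^{2d}}\le M$, where $M\ge1$.
\end{enumerate}

\begin{proposition}\label{pr.loc}
There are $c_0,c_1\in(0,1)$ and $C,\gamma\ge1$, depending only on $d,\alpha,\beta$, such that the following holds under \HM, with $t_M=(c_0/M)^\gamma$.
\begin{enumerate}
\item[1.] Equation \eqref{eq.sde} is weakly well-posed. For $t>0$, $P_t$ is strongly Feller and
\begin{equation}\label{eq.up}
P_t(z,\cdot)\le C(t\wedge t_M)^{-Q}\Leb,\qquad z\in\R^{2d}.
\end{equation}
\item[2.] There are continuous maps $\theta_t:\R^{2d}\to\R^{2d}$, $t\le t_M$, with the following property. Let $U$ be open, $\rho\in(0,1]$, $0<t\le(c_0\rho/M)^\gamma$, and
$$V=\{z':\dist(z',U^c)>\rho,\ |v'|<M\}.$$
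Then $|\theta_t(z')-z'|\le\rho/2$ on $V$, and for all $y\in U$ and $A\subset V$,
\begin{equation}\label{eq.low}
P^U_t(y,A)\ge c_1\Leb\big\{z'\in A:\ |y-\theta_t(z')|\le c_1t^{1+1/\alpha}\big\}.
\end{equation}
\end{enumerate}
\end{proposition}

Until the end of its proof, constants depend only on $d,\alpha,\beta$, and remain valid when $c_0$ is decreased. Choose $\eta\in(0,1)$ with $\alpha+\beta(1-\eta)>1$, and set
$$r_t=t^{\frac{1-\eta}\alpha},\qquad\kappa=\min\Big(\eta,\frac{\alpha+\beta(1-\eta)-1}\alpha\Big),\qquad\gamma=\max\Big(\frac1\kappa,\frac\alpha{1-\eta}\Big).$$
For $t\in(0,1]$ we have
\begin{equation}\label{eq.exp}
t^{1/\alpha}\le r_t,\qquad r_t^{-\alpha}\le t^{\kappa-1},\qquad r_t^\beta\,t^{-1/\alpha}\le t^{\kappa-1}.
\end{equation}
Moreover, $t\le(c_0\rho/M)^\gamma$ implies $\max(t,t^\kappa,r_t)\le c_0\rho/M$.

\subsection{An auxiliary kernel}
Let $\tilde N$ be a compensated Poisson measure with intensity $du\,\nu_\alpha(dw)$. For $t\in(0,1]$ consider the random vector
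$$Z_t=\int_0^t\!\!\int_{|w|\le r_u}(uw,w)\,\tilde N(du,dw)\in\R^{2d},$$
and put $\omega_t(y)=|y|_{\mathbf a}+t^{1/\alpha}$.

\begin{lemma}\label{le.g}
The vector $Z_t$ has a density $q_t$, bounded in the Schwartz space locally uniformly in $t\in(0,1]$. The function $g_t(x,v)=q_t(x+tv,v)$ solves
\begin{equation}\label{eq.g}
\partial_tg_t=v\cdot\nabla_xg_t+\int_{|w|\le r_t}\big[g_t(x,v+w)-g_t(x,v)-w\cdot\nabla_vg_t(x,v)\big]\nu_\alpha(dw).
\end{equation}
For $k\ge0$ and $j\in\{0,1\}$,
\begin{equation}\label{eq.gb}
\|\omega_t^k\nabla_v^jg_t\|_{L^1}+t^Q\|\omega_t^k\nabla^j_vg_t\|_\infty\le C_k\,r_t^k\,t^{-j/\alpha}.
\end{equation}
Finally, there is $c_1\in(0,1)$ such that $g_t(y)\ge2c_1t^{-Q}$ when $|y|\le c_1t^{1+1/\alpha}$.
\end{lemma}

\begin{proof}
Write $Z_t=Z'_t+Z''_t$, where $Z'_t$ collects the jumps with $|w|\le u^{1/\alpha}$. The two terms are independent. By scaling, $Z'_t$ has the law of $T_tZ'_1$. The L\'evy measure of $Z'_1$ is symmetric with bounded support. Its characteristic exponent is thus real and smooth, with derivatives of polynomial growth. At $(\xi,\zeta)$ it is at least
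$$\int_{1/2}^1\big(|u\xi+\zeta|^\alpha-C\big)du\ge c|(\xi,\zeta)|^\alpha-C .$$
Hence $Z'_1$ has a Schwartz density $\varpi$, and
\begin{equation}\label{eq.q}
q_t(y)=t^{-Q}\,\EE\big[\varpi(T_t^{-1}(y-Z''_t))\big].
\end{equation}

Divide the two components of $Z_t''$ by $tr_t$ and $r_t$ respectively. The resulting vector is symmetric and infinitely divisible, without Gaussian part. Its L\'evy measure is carried by $\bar{\mathscr B}(0,\sqrt2)$ and has second moment at most $Ctr_t^{-\alpha}\le C$. All its moments are therefore bounded uniformly in $t$. As $tr_t\le r_t^{1+\alpha}$, we get $\EE|Z''_t|_{\mathbf a}^k\le C_kr_t^k$.

Now observe that
$$\omega_t(y)\le t^{1/\alpha}\big(1+|T_t^{-1}(y-Z_t'')|_{\mathbf a}\big)+|Z''_t|_{\mathbf a},$$
$$(t\nabla_x+\nabla_v)(\varpi\circ T_t^{-1})=t^{-1/\alpha}\big((\nabla_x+\nabla_v)\varpi\big)\circ T_t^{-1}.$$
The shear $(x,v)\mapsto(x+tv,v)$ preserves $\Leb$ and changes $\omega_t$ by a factor at most $2$. So \eqref{eq.gb} follows from \eqref{eq.q}.

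The Fourier transform of $q_t$ is
$$\exp\Big(-\int_0^t\!\!\int_{|w|\le r_u}\big[1-\cos((u\xi+\zeta)\cdot w)\big]\nu_\alpha(dw)du\Big).$$
Differentiating in $t$ gives
$$\partial_tq_t(y)=\int_{|w|\le r_t}\big[q_t(y+(tw,w))-q_t(y)-(tw,w)\cdot\nabla q_t(y)\big]\nu_\alpha(dw),$$
which is \eqref{eq.g} after the shear. The same Fourier transform is at least $\exp(-\int_0^t|u\xi+\zeta|^\alpha du)$, so $g_t(0)\ge ct^{-Q}$. By \eqref{eq.q}, $\|\nabla g_t\|_\infty\le Ct^{-Q-1-1/\alpha}$. This proves the last assertion.
\end{proof}

\subsection{Proof of Proposition \ref{pr.loc}}
Unless otherwise stated, $0<t\le t_M$, so that $Mt^\kappa\le c_0$.

\step1 A backward flow. Let $\chi$ be a smooth probability density supported in $\{|y|_{\mathbf a}\le1\}$ and let $\BB_t(z)=\int\BB(z-T_ty)\chi(y)dy$. Then $|\BB_t|\le M$ and, by \eqref{eq.exp},
\begin{equation}\label{eq.Bt}
|\BB(y)-\BB_t(z)|\le M\omega_t(y-z)^\beta,\qquad\|\nabla_v\BB_t\|_\infty+t\|\nabla_x\BB_t\|_\infty\le CMt^{\kappa-1}.
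\end{equation}
We define $\theta_t(z')=(\theta^x_t,\theta_t^v)$ by
$$\partial_t\theta_t=-\big(\theta^v_t,\BB_t(\theta_t)\big),\qquad\theta_0=z'.$$
Equivalently, $\theta^v$ is a fixed point in $C([0,t_M],\R^d)$ of
$$u\longmapsto v'-\int_0^\cdot\BB_s\Big(x'-\int_0^su,\ u(s)\Big)ds .$$
By \eqref{eq.Bt} this map has Lipschitz constant at most $Cc_0\le1/2$, so $\theta$ is well defined.

Let $\theta^\epsilon$ be the flow obtained when $\BB_s$ is replaced by $0$ for $s<\epsilon$. The fixed point moves by at most $2M\epsilon$, so $\theta_t^\epsilon\to\theta_t$ uniformly on $\R^{2d}$. Each $\theta^\epsilon_t$ is a diffeomorphism. By Liouville's formula and \eqref{eq.Bt}, the logarithm of its Jacobian is bounded in absolute value by $CMt^\kappa$. Also $|\theta^\epsilon_t(z')-(x'-tv',v')|\le2Mt$. Letting $\epsilon\to0$, we find that $\theta_t$ is continuous and that
\begin{equation}\label{eq.jac}
\Leb\circ\,\theta_t^{-1}=j_t\Leb\quad\text{with}\quad|\log j_t|\le CMt^\kappa .
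\end{equation}

\step2 The parametrix. Set
$$\pi_t(y,z')=g_t(y-\theta_t(z')),\qquad e_t(y,z')=(\mathcal L_y-\partial_t)\pi_t(y,z'),$$
and let $\Pi_t,\mathsf E_t$ be the integral operators with these kernels. Write $\tilde y=y-\theta_t(z')$. By \eqref{eq.g}, the transport terms and the small jumps cancel, and
$$e_t(y,z')=\big(\BB(y)-\BB_t(\theta_t(z'))\big)\cdot\nabla_vg_t(\tilde y)+\int_{|w|>r_t}\big[g_t(\tilde y+(0,w))-g_t(\tilde y)\big]\nu_\alpha(dw).$$
Thus $|e_t(y,z')|\le F_t(\tilde y)$, where
$$F_t=M\omega_t^\beta|\nabla_vg_t|+\int_{|w|>r_t}\big[g_t(\cdot+(0,w))+g_t\big]\nu_\alpha(dw).$$
By \eqref{eq.gb} and \eqref{eq.exp}, $\|F_t\|_{L^1}+t^Q\|F_t\|_\infty\le CMt^{\kappa-1}$. For a kernel $k$, define
$$\mathcal N_t(k)=\max\Big(\sup_y\int|k(y,z')|dz',\ \sup_{z'}\int|k(y,z')|dy,\ t^Q\sup|k|\Big).$$
Using \eqref{eq.jac} for the integrals in $z'$, we obtain
\begin{equation}\label{eq.N}
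\mathcal N_t(\pi_t)\le C,\qquad\mathcal N_t(e_t)\le CMt^{\kappa-1}.
\end{equation}
For compositions of kernels,
\begin{equation}\label{eq.comp}
\mathcal N_{t_0+\dots+t_n}(k_0\circ\dots\circ k_n)\le(n+1)^Q\prod_{i=0}^n\mathcal N_{t_i}(k_i).
\end{equation}
Indeed, the two integral norms are submultiplicative. For the supremum, use the uniform bound on a factor with the largest $t_i$, the first integral norm on the factors to its left, and the second on those to its right.

\step3 A Duhamel formula. Let $f\in C_c(\R^{2d})$. As $t\to0$, $f\circ\theta_t\to f$ uniformly, $\Pi_t(f\circ\theta_t)=g_t*(j_tf)$, and $g_t$ is an approximate identity. Hence $\Pi_tf\to f$ uniformly. Put $\Pi_0f=f$.

Let $X$ be any weak solution and $\tau$ a stopping time. For $s\le t-\epsilon$, the function $(s,y)\mapsto\Pi_{t-s}f(y)$ is $C^{1,2}$ with bounded derivatives, and its image under $\partial_s+\mathcal L$ is $\mathsf E_{t-s}f$. Apply It\^o's formula up to $(t-\epsilon)\wedge\tau$ and let $\epsilon\to0$. Since $X_{t-}=X_t$ a.s., \eqref{eq.N} and dominated convergence give
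\begin{equation}\label{eq.duh}
\EE\big[\Pi_{t-t\wedge\tau}f(X_{t\wedge\tau})\big]=\EE[\Pi_tf(X_0)]+\EE\int_0^{t\wedge\tau}\mathsf E_{t-s}f(X_s)\,ds .
\end{equation}

\step4 Proof of Item 1. Let $m_t$ be the law of $X_t$. With $\tau=\infty$, \eqref{eq.duh} is the identity of finite measures $m_t=m_0\Pi_t+\int_0^tm_s\mathsf E_{t-s}ds$. After $n$ iterations the remainder has total variation at most $(Cc_0)^n$. For small $c_0$, $m_t$ therefore has the density $\int m_0(dy)p_t(y,\cdot)$, where
$$p_t=\pi_t+\sum_{n\ge1}\int_{t_i>0,\ t_1+\dots+t_n<t}\pi_{t-t_1-\dots-t_n}\circ e_{t_1}\circ\dots\circ e_{t_n}\,dt_1\cdots dt_n .$$
By \eqref{eq.N} and \eqref{eq.comp},
\begin{equation}\label{eq.p}
\mathcal N_t(p_t-\pi_t)\le C\sum_{n\ge1}(n+1)^Q(CMt^\kappa)^n\le CMt^\kappa,\qquad\mathcal N_t(p_t)\le C .
\end{equation}
So $m_0$ determines $m_t$ for $t\le t_M$. A time-shifted solution is again a solution, so $m_0$ determines $m_t$ for all $t$.

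If $\beta=0$, then $\alpha>1$, and weak existence for bounded measurable drifts is \cite[Theorem 3]{BGNW}. If $\beta>0$, let $X^n$ be the strong solution with the Lipschitz drift $\BB_{1/n}$. The laws of $(X^n-(0,L),L)$ are tight because $|\BB_{1/n}|\le M$. Since $\BB_{1/n}$ converges uniformly to the continuous field $\BB$, any limit point gives a weak solution. Well-posedness follows from (F1).

The bound \eqref{eq.up} follows from \eqref{eq.p} and the Markov property. For bounded measurable $f$, $\Pi_sf$ is continuous, by \eqref{eq.jac} and the continuity of translations in $L^1$. By \eqref{eq.p}, for any $t>0$, $P_tf=P_sP_{t-s}f$ is the uniform limit of $\Pi_sP_{t-s}f$ as $s\to0$. Hence $P_t$ is strongly Feller.

\step5 Proof of Item 2. Let $z'\in V$ and $0<s\le t\le(c_0\rho/M)^\gamma$. Then $|\theta^v_s|\le2M$, so $|\theta_s(z')-z'|\le3Ms\le\rho/2$. If $y\notin U$, it follows that $\omega_s(y-\theta_s(z'))\ge\rho/2$. Fix $k\ge1$ such that $s\mapsto s^{-Q}r_s^k$ is nondecreasing. By \eqref{eq.gb},
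$$\pi_s(y,z')\le Cs^{-Q}(r_s/\rho)^k\le Cc_0t^{-Q},\qquad y\notin U .$$
Now take $y\in U$, $0\le f\in C_c(V)$ and $\tau=\sigma_U$ in \eqref{eq.duh}. On $\{\tau\le t\}$ we have $X_\tau\notin U$. The left-hand side is thus at most $P^U_tf(y)+Cc_0t^{-Q}\|f\|_{L^1}$. By \eqref{eq.N}, \eqref{eq.comp} and \eqref{eq.p}, the last term of \eqref{eq.duh} is bounded in absolute value by
$$\|f\|_{L^1}\int_0^t\sup\big(p_s\circ|e_{t-s}|\big)\,ds\le Cc_0t^{-Q}\|f\|_{L^1}.$$
The density of $P^U_t(y,\cdot)$ is therefore at least $\pi_t(y,\cdot)-Cc_0t^{-Q}$ a.e.\ on $V$. It is also nonnegative. Choosing $c_0$ with $Cc_0\le c_1$, we get \eqref{eq.low} from Lemma \ref{le.g} and $t^{-Q}\ge1$. \qed

\subsection{Proof of Theorem \ref{th.wp}}
Compose $\BB$ with the projection onto the convex set $A_{R,R}$. The new drift satisfies \HM\ for some $M$, agrees with $\BB$ on $A_{R,R}$, and has linear growth uniformly in $R$. By Gr\"onwall's inequality, the probability that the associated process leaves the interior of $A_{R,R}$ by time $t$ tends to $0$ as $R\to\infty$, locally uniformly in the starting point. Facts (F1)--(F3) give well-posedness and the strong Markov property. They also show that $P_t(z,\cdot)$ is the limit in total variation, locally uniformly in $z$, of the kernels of the truncated equations. The strong Feller property and absolute continuity pass to such limits. \qed

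\section{Quantitative irreducibility of the killed process}

From now on we assume \HH. We replace $\BB(x,v)$ by $\BB(\mathsf p(x),v)$, where $\mathsf p$ is the projection onto a closed ball containing $\bar\OO$ in its interior. Then
\begin{equation}\label{eq.lin}
|\BB(x,v)|\le C(1+|v|)\quad\text{on }\R^{2d},
\end{equation}
and Theorem \ref{th.wp} applies. By (F2), the process killed at $\sigma$ is well defined and does not depend on this modification. Constants may now depend on $\BB$ and $\OO$. Set
$$K_n=\OO_n\times\bar{\mathscr B}(0,n^5),\qquad U_n=\OO\times\mathscr B(0,n^5+1),$$
$$M_n=n^5+1+\|\BB\|_{\beta,\{|v|\le n^5+2\}}.$$
The compact sets $K_n$ exhaust $\DD$. Projecting the velocity argument of $\BB$ onto $\bar{\mathscr B}(0,n^5+2)$ does not change $P^{U_n}_t$. Hence \eqref{eq.up} and \eqref{eq.low} hold for $P^{U_n}_t$, with $M=M_n$.

The goal of this section is the following minorization.

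\begin{proposition}\label{pr.min}
\begin{enumerate}
\item[1.] For all $t>0$ and $n\ge1$ there is $c>0$ such that $P^\DD_t(z,\cdot)\ge c\,\mathbf 1_{K_n}\Leb$ for all $z\in K_n$.
\item[2.] Under \HP, there are $C>0$ and times $u_n>0$ such that
$$P^\DD_{u_n}(z,\cdot)\ge e^{-Cn^2}\,\mathbf 1_{K_n}\Leb\qquad\text{for all }n\ge1,\ z\in K_n .$$
\end{enumerate}
\end{proposition}

\subsection{Two estimates on trajectories}
Let $S_t=\sup_{s\le t}|L_s|$. We use the classical bound $\PP[S_t\ge R]\le CtR^{-\alpha}$. By \eqref{eq.lin} and Gr\"onwall's inequality,
\begin{equation}\label{eq.gr}
\sup_{s\le t}|v_s-v_0-L_s|\le Ct\,(1+|v_0|+S_t),\qquad t\le1 .
\end{equation}
The same holds on any time interval of length at most $1$. The first lemma quantifies an observation from the proof of \cite[Theorem 1]{BGNW}: a fast particle leaves $\OO$ unless the noise is large.

\begin{lemma}\label{le.fast}
Let $\Lambda=3\operatorname{diam}\OO$. For all large $R$ and all $z\in\DD$ with $|v|\ge R$,
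$$\PP_z[\sigma>\Lambda/R]\le CR^{-1-\alpha}.$$
\end{lemma}

\begin{proof}
Let $t=\Lambda/|v|$. If $S_t\le|v|/4$ and $R$ is large, \eqref{eq.gr} gives $|v_s-v|\le|v|/2$ on $[0,t]$. Then $|x_t-x|\ge t|v|/2>\operatorname{diam}\OO$, so $\sigma\le t$. Finally, $\PP[S_t>|v|/4]\le C|v|^{-1-\alpha}$.
\end{proof}

\begin{lemma}\label{le.steer}
There are $a\ge1$ and $h_*\in(0,1/4)$ with the following property. Let $0<h\le h_*$ and $z,z'\in\DD$. Assume that $|v|,|v'|\le1/h$ and that the segment $[x,x']$ has clearance larger than $ah$. Then
$$\PP_z\big[h<\sigma,\ |X_h-z'|\le ah\big]\ge h^a .$$
\end{lemma}

\begin{proof}
For $u\in\R^d$, let $J(u)$ be the following event. On $[0,h^2]$, $L$ has exactly one jump of modulus larger than $h$, this jump lies in $\mathscr B(u,3h)$, and the compensated sum of the other jumps stays in $\bar{\mathscr B}(0,h)$. The last requirement is independent of the first two. By Doob's inequality it fails with probability at most $Ch^{2-\alpha}\le1/2$.

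Fix $b\ge1$ and suppose that $|u|,|v_0|\le b/h$. With constants depending on $b$,
$$\PP[J(u)]\ge\tfrac12\,e^{-Ch^{2-\alpha}}h^2\,\nu_\alpha\big(\mathscr B(u,3h)\setminus\bar{\mathscr B}(0,h)\big)\ge ch^{2+2d+\alpha}.$$
On $J(u)$ we have $S_{h^2}\le C/h$ and $|L_{h^2}-u|\le4h$, so \eqref{eq.gr} yields
\begin{equation}\label{eq.J}
|v_{h^2}-v_0-u|\le Ch,\qquad\sup_{s\le h^2}|x_s-x_0|\le Ch .
\end{equation}

Put $w=(x'-x)/h$, so that $|w|\le C/h$. We impose three successive events on the increments of $L$.

\smallskip\noindent\underline{On $[0,h^2]$}. We impose $J(w-v)$. By \eqref{eq.J}, $|v_{h^2}-w|\le Ch$, and the position stays within $Ch$ of $x$.

\smallskip\noindent\underline{On $[h^2,h-h^2]$}. We impose $\sup_s|L_s-L_{h^2}|\le1$, which has probability at least $1/2$. By \eqref{eq.gr}, $|v_s-w|\le C$, and hence $|x_s-x-sw|\le Ch$. In particular $|x_{h-h^2}-x'|\le Ch$.

\smallskip\noindent\underline{On $[h-h^2,h]$}. We impose the time-shifted event $J(v'-v_{h-h^2})$. Its parameter is known at time $h-h^2$ and has modulus at most $C/h$. By \eqref{eq.J}, $|v_h-v'|\le Ch$, and the position stays within $Ch$ of $x'$.

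\smallskip
By successive conditioning, the three events occur together with probability at least $ch^{2(2+2d+\alpha)}$. On their intersection, $|X_h-z'|\le Ch$ and the position stays within $Ch$ of $[x,x']$. It remains to take $a$ large and $h_*$ small.
\end{proof}

\subsection{Proof of Proposition \ref{pr.min}}
Let $\rho=e^{-n}/2$. Then $K_n$ is contained in the set $V$ of Proposition \ref{pr.loc} associated with $U_n$, $M_n$ and $\rho$. Take an integer $N\ge2n$ and $\tau,h>0$ such that
\begin{equation}\label{eq.par}
\tau\le\Big(\frac{c_0\rho}{M_n}\Big)^\gamma,\qquad h\le\min\Big(h_*,\ \frac1{n^5+1},\ \frac\rho{2a},\ \frac{c_1\tau^{1+1/\alpha}}a\Big).
\end{equation}

Let $z,z'\in K_n$. Repeating vertices if necessary, join $x$ to $x'$ by a broken line with $N$ segments and clearance at least $2\rho$. Move its last vertex to the position component of $\theta_\tau(z')$. The clearance is still at least $3\rho/2$. Attach the velocity $0$ to the intermediate vertices, and take $\theta_\tau(z')$ as the last target.

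We apply Lemma \ref{le.steer} $N$ times. Each step starts within $ah\le\rho/2$ of the previous target. The segment to the next target thus has clearance at least $\rho>ah$, and all the velocities involved are at most $1/h$. By the Markov property,
$$P^\DD_{Nh}\big(z,\bar{\mathscr B}(\theta_\tau(z'),ah)\big)\ge h^{aN}.$$
This ball lies in $U_n$, and its radius is at most $c_1\tau^{1+1/\alpha}$. By \eqref{eq.low} and Fubini's theorem, for $A\subset K_n$,
$$P^\DD_{Nh+\tau}(z,A)\ge\int_{U_n}P^\DD_{Nh}(z,dy)P^{U_n}_\tau(y,A)\ge c_1h^{aN}\Leb(A).$$

For Item 1, fix an admissible $\tau<t$ and take $h=(t-\tau)/N$ with $N$ large. For Item 2, take $N=2n$ and equality in \eqref{eq.par}. Under \HP\ we then have $h\ge e^{-Cn}$, which gives the claim. \qed

\section{Quasi-stationary distributions on arbitrary bounded domains}

\begin{theorem}\label{th.qsd}
Assume \HH\ and let $\OO$ be any bounded domain. Then \eqref{eq.sde} has a unique quasi-stationary distribution $\mu$ in $\DD$, and $\mu$ is equivalent to Lebesgue measure on $\DD$. Moreover:
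\begin{enumerate}
\item[a.] For $t>0$, $P^\DD_t$ is strongly Feller and compact on $bB(\DD)$.
\item[b.] There are $\lambda,\delta,C>0$ and a bounded continuous function $\varphi>0$ on $\DD$, with $\mu(\varphi)=1$, such that for all $t\ge0$ we have $P^\DD_t\varphi=e^{-\lambda t}\varphi$, $\mu P^\DD_t=e^{-\lambda t}\mu$ and
\begin{equation}\label{eq.gap}
\big\|e^{\lambda t}P^\DD_tf-\mu(f)\varphi\big\|_\infty\le Ce^{-\delta t}\|f\|_\infty,\qquad f\in bB(\DD).
\end{equation}
The bound \eqref{eq.old} holds for all $t>0$ and all initial laws $\nu$ on $\DD$.
\item[c.] For all $R\ge1$, $\ C^{-1}R^{-1-\alpha}\le\mu(|v|>R)\le CR^{-1-\alpha}$.
\end{enumerate}
\end{theorem}

\note By \eqref{eq.gap}, the spectral radius of $P^\DD_t$ is $e^{-\lambda t}$, the normalized eigenfunction $\varphi$ is unique, and $\sigma<\infty$ a.s. So Theorem \ref{th.qsd} contains \cite[Theorems 8 and 10]{BGNW}. By Item c, the velocity has a moment of order $p>0$ under $\mu$ if and only if $p<1+\alpha$, which is one order more than the noise. In particular, the mean kinetic energy under $\mu$ is finite exactly when $\alpha>1$.
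\medskip

Items a and b are proved through compactness and positivity, as in \cite{BGNW} and, for Brownian noise, \cite{GNW,LRR}. We use the Krein--Rutman theorem \cite{KR} in the following form: if a compact positive operator on a Banach lattice has spectral radius $r>0$, then both the operator and its adjoint have a nonzero positive eigenvector for the eigenvalue $r$.

\begin{proof}
\textbf{Step 1}. Item a. We claim that for all $t,\epsilon>0$ there are $n$ and $C$ such that
\begin{equation}\label{eq.ui}
\|P^\DD_tf\|_\infty\le\epsilon\|f\|_\infty+C\int_{U_n}|f(z')|dz',\qquad f\in bB(\DD).
\end{equation}
It suffices to treat $t\le1$. In view of \eqref{eq.up} for $P^{U_n}_t$, we only need $\sup_z\PP_z[\sigma_{U_n}\le t<\sigma]\to0$. For $|v|\ge n$ this follows from Lemma \ref{le.fast}. For $|v|<n$ it follows from \eqref{eq.gr}. This proves \eqref{eq.ui}.

Let $(f_k)$ be bounded in $bB(\DD)$. Extract a subsequence converging weakly-$*$ in $L^\infty(\DD)$. Since $P^\DD_t(z,\cdot)\ll\Leb$, the functions $P^\DD_tf_k$ converge pointwise and boundedly, hence in each $L^1(U_n)$. By \eqref{eq.ui}, $P^\DD_{2t}f_k$ converges uniformly. This proves compactness.

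Extend $P^\DD_{t-s}f$ by $0$ outside $\DD$. For $0<s<t$,
$$|P^\DD_tf(z)-P_sP^\DD_{t-s}f(z)|\le\|f\|_\infty\PP_z[\sigma\le s].$$
By \eqref{eq.gr}, the right-hand side tends to $0$ with $s$, locally uniformly on $\DD$. Since $P_s$ is strongly Feller, so is $P^\DD_t$.

\step2 Item b. Let $\mathsf T=P^\DD_1$, with spectral radius $r$. By Proposition \ref{pr.min}, each $\mathsf T(z,\cdot)$ is equivalent to $\Leb$ on $\DD$. Also $\mathsf T\mathbf 1_{K_n}\ge c\mathbf 1_{K_n}$ for a large $n$, so $r>0$. Let $\varphi$ and $\mu$ be positive eigenvectors of $\mathsf T$ and of its adjoint for $r$.

The function $\varphi=\mathsf T\varphi/r$ is continuous. It cannot vanish a.e., so it is positive everywhere. If $A_k\downarrow\varnothing$, then $\mu(\mathbf 1_{A_k})=\mu(\mathsf T\mathbf 1_{A_k})/r\to0$ by \eqref{eq.ui}. Hence $\mu$ is a finite measure, and $\mu=\mu\mathsf T/r$ is equivalent to $\Leb$. We normalize so that $\mu(\DD)=\mu(\varphi)=1$.

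The complexified space is the direct sum of the invariant subspaces $\mathbb C\varphi$ and $\ker\mu$. Suppose that $f\in\ker\mu$ and $\mathsf Tf=\zeta f$ with $|\zeta|=r$. Then $r|f|=|\mathsf Tf|\le\mathsf T|f|$, and both sides have the same $\mu$-integral. So $|\mathsf Tf(z)|=\mathsf T|f|(z)$ for some $z$, which forces $f$ to have a constant argument a.e. As $\mu(f)=0$, we get $f=0$ a.e., and then $f=\mathsf Tf/\zeta=0$. By compactness, the spectral radius of $\mathsf T$ on $\ker\mu$ is smaller than $r$.

In particular, the eigenspaces of $\mathsf T$ and of its adjoint for $r$ are spanned by $\varphi$ and $\mu$. Since $P^\DD_t$ commutes with $\mathsf T$, it multiplies $\varphi$ and $\mu$ by the same number $\mu(P^\DD_t\varphi)\in(0,1]$. This number is multiplicative in $t$, so it equals $e^{-\lambda t}$ with $\lambda\ge0$. By Lemma \ref{le.fast}, $\mathsf T\mathbf 1<1$ on a set of positive measure, hence $\lambda>0$. The spectral bound on $\ker\mu$ now gives \eqref{eq.gap}.

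Let $\mathsf R_tf=e^{\lambda t}P^\DD_tf-\mu(f)\varphi$. Since $e^{\lambda t}\nu(P^\DD_t\mathbf 1)\ge\nu(\varphi)/\|\varphi\|_\infty$, we have
\begin{equation}\label{eq.ratio}
\big|\PP_\nu[X_t\in A\,|\,t<\sigma]-\mu(A)\big|\le\frac{\|\varphi\|_\infty}{\nu(\varphi)}\,\big|\nu(\mathsf R_t\mathbf 1_A)-\mu(A)\,\nu(\mathsf R_t\mathbf 1)\big| .
\end{equation}
This proves \eqref{eq.old}, and with it the uniqueness of the quasi-stationary distribution.

\step3 Item c. As $\mu$ is equivalent to $\Leb$, it suffices to consider large $R$. We use $\mu=e^{\lambda s}\mu P^\DD_s$ with $s$ of order $1/R$.

For the upper bound, take $s=4\Lambda/R$. If $|v|\ge R/4$, then $\PP_z[\sigma>s]\le CR^{-1-\alpha}$ by Lemma \ref{le.fast}. If $|v|<R/4$, then by \eqref{eq.gr} the event $|v_s|>R$ requires $S_s\ge R/4$, which has probability at most $CR^{-1-\alpha}$. Thus $P^\DD_s(z,\{|v'|>R\})\le CR^{-1-\alpha}$ for all $z\in\DD$.

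For the lower bound, fix $n$ with $\mu(K_n)>0$ and take $s=e^{-n}/(6R)$. Consider the event that on $[0,s]$ the noise has exactly one jump of modulus larger than $1$, that this modulus lies in $(2R,3R)$, and that the compensated sum of the other jumps stays in $\bar{\mathscr B}(0,1)$. Its probability is at least $csR^{-\alpha}$. On this event, starting from $K_n$, \eqref{eq.gr} gives $|v_s|>R$ and $\sup_{u\le s}|v_u|\le5R$. The position moves by less than $e^{-n}$, so $s<\sigma$. Hence $\mu(|v|>R)\ge cR^{-1-\alpha}$.
\end{proof}

\section{Intrinsic ultracontractivity and uniform convergence}

We now come to the main result.

\begin{theorem}\label{th.iu}
Assume \HH, \HP\ and \HO. Let $\mu,\varphi,\delta$ be as in Theorem \ref{th.qsd}.
\begin{enumerate}
\item[a.] For every $t>0$ there is $C_t\ge1$ such that for all $z\in\DD$ and $A\subset\DD$,
$$C_t^{-1}\varphi(z)\mu(A)\le P^\DD_t(z,A)\le C_t\,\varphi(z)\mu(A).$$
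\item[b.] There is $C>0$ such that for all initial laws $\nu$ on $\DD$, all $A\subset\DD$ and all $t\ge1$,
$$\big|\PP_\nu[X_t\in A\,|\,t<\sigma]-\mu(A)\big|\le Ce^{-\delta t}\mu(A).$$
\end{enumerate}
\end{theorem}

\note The hypotheses on the drift hold in both settings of \cite[Theorem 8]{BGNW}. The proof uses \HO\ for only one sufficiently large value of $p$. We do not claim that \HO\ is necessary, but it cannot simply be removed when $d\ge2$.

\begin{theorem}\label{th.ce}
Let $d\ge2$ and assume \HH. There is a bounded domain $\OO$ such that, for every $t>0$,
$$\sup_{z\in\DD}\ \sup_{A\subset\DD}\big|\PP_z[X_t\in A\,|\,t<\sigma]-\mu(A)\big|=1 .$$
\end{theorem}

Intrinsic ultracontractivity was introduced by Davies and Simon \cite{DS}. For elliptic diffusions it depends on the geometry of the domain, and conditions on the quasi-hyperbolic distance are classical \cite{Banuelos,BB,Cipriani,KS}. For the stable process itself it holds on every bounded open set \cite{Kulczycki}. Theorem \ref{th.ce} shows that the kinetic process behaves differently. The link between two-sided estimates and uniform convergence of conditioned laws is developed in \cite{CCV}.

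For the Langevin process with Brownian noise, Ramil \cite{Ramil} proved explicit two-sided estimates and uniform convergence when $\OO$ is an interval. In higher dimension, Kim and Weidner \cite{KW} obtained boundary Harnack estimates in smooth domains, outside the incoming boundary layer. Tough \cite{Tough} gave general criteria, based on adjoint kernels, for convergence in the sense of Item b. His examples include one-dimensional Langevin dynamics and planar neutron transport. We know of no earlier estimate of the form \eqref{eq.iu} or \eqref{eq.new} for \eqref{eq.sde}, even when $d=1$ and $\BB=0$.

\subsection{Two preliminary estimates}
We work under the hypotheses of Theorem \ref{th.iu}. Below, $n_0\ge2$ is a sufficiently large integer, with $\Leb(K_{n_0})>0$. We have $\varphi\ge P^\DD_{u_n}\varphi$ and $\mu\ge\mu P^\DD_{u_n}$. Item 2 of Proposition \ref{pr.min} thus gives
\begin{equation}\label{eq.gs}
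\varphi\ge e^{-Cn^2}\ \text{ on }K_n,\qquad\mu\ge e^{-Cn^2}\mathbf 1_{K_n}\Leb,\qquad n\ge n_0 .
\end{equation}

Let $h_n=\min(t_{M_n},n^{-5})$. By \HP, $h_n^{-1}$ is bounded by a power of $n$. Call a time interval $[s,s+h_n]$ \emph{$n$-good} if $X$ stays in $U_n$ on this interval and $X_{s+h_n}\in K_n$. By \eqref{eq.up} and \eqref{eq.gs}, the law at the end of a good interval is dominated by $\mu$:
\begin{equation}\label{eq.good}
\PP_y\big[[0,h_n]\text{ is $n$-good},\ X_{h_n}\in\cdot\,\big]\le Ch_n^{-Q}\mathbf 1_{K_n}\Leb\le e^{Cn^2}\mu
\end{equation}
for all $y\in\DD$ and $n\ge n_0$. The next lemma shows that a surviving path very soon has a good interval. Let $\mathscr F_n(\ell)$ be the event that $\sigma>\ell$ and that none of the intervals $[(j-1)h_n,jh_n]$, $1\le j\le\ell/h_n$, is $n$-good.

\begin{lemma}\label{le.bad}
For all $n\ge n_0$ and $\ell>0$, $\ \sup_{z\in\DD}\PP_z[\mathscr F_n(\ell)]\le2\exp(-c\,\ell\,n^5)$.
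\end{lemma}

\begin{proof}
Let $b_n$ be the smallest multiple of $h_n$ which is at least $h_n+\Lambda n^{-5}$. Then $b_n\le(\Lambda+2)n^{-5}$. On $\mathscr F_n(b_n)$ the interval $[0,h_n]$ is not $n$-good, and there are two cases.
\begin{enumerate}
\item[-] The speed reaches $[n^5,\infty)$ by time $h_n$, and the process then survives for a further time $\Lambda n^{-5}$. By the strong Markov property and Lemma \ref{le.fast}, this has probability at most $Cn^{-5(1+\alpha)}$.
\item[-] The process stays in $\OO\times\mathscr B(0,n^5)$ on $[0,h_n]$, and $x_{h_n}\notin\OO_n$. By \eqref{eq.up}, this has probability at most $Ch_n^{-Q}n^{5d}\Leb(\OO\setminus\OO_n)$.
\end{enumerate}
By \HO, both bounds tend to $0$. Hence $\sup_z\PP_z[\mathscr F_n(b_n)]\le1/2$ for $n\ge n_0$. The Markov property at the multiples of $b_n$ gives $\PP_z[\mathscr F_n(\ell)]\le2^{-\lfloor\ell/b_n\rfloor}$.
\end{proof}

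\subsection{Proof of Theorem \ref{th.iu}}
Fix $t>0$. For $n\ge n_0$, set
$$\ell_n=\frac tn-\frac t{n+1},\qquad\epsilon_n=\sup_{z\in\DD}\PP_z[\mathscr F_n(\ell_n)]\le2e^{-ctn^3},$$
and put $\epsilon_{n_0-1}=1$. Then
\begin{equation}\label{eq.sum}
\sum_{n\ge n_0}\epsilon_{n-1}\,e^{Cn^2}<\infty\qquad\text{for every }C>0 .
\end{equation}

\step1 We prove that $P^\DD_t\mathbf 1\le C_t\varphi$. Let $H_n=\inf\{s\ge0:X_s\in K_n\}$. The process $\varphi(X_s)\mathbf 1_{s<\sigma}$ is a bounded right-continuous supermartingale, and $X_{H_n}\in K_n$ when $H_n<\infty$. By optional stopping and \eqref{eq.gs},
$$\PP_z[H_n<\sigma]\le e^{Cn^2}\varphi(z),\qquad n\ge n_0 .$$
Under $\PP_z$ we have $H_n=0$ for large $n$. There is thus a smallest integer $\mathsf n\ge n_0$ with $H_{\mathsf n}\le t/\mathsf n$.

On $\{\sigma>t,\ \mathsf n=n\}$ we have $H_n<\sigma$. If in addition $n>n_0$, then
$$H_n+\ell_{n-1}\le\frac t{n-1}<H_{n-1}\wedge\sigma .$$
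The path shifted by $H_n$ then survives and avoids $K_{n-1}$ up to time $\ell_{n-1}$, so it belongs to $\mathscr F_{n-1}(\ell_{n-1})$. By the strong Markov property,
$$\PP_z[\sigma>t]\le\sum_{n\ge n_0}\PP_z[H_n<\sigma]\,\epsilon_{n-1}\le\varphi(z)\sum_{n\ge n_0}\epsilon_{n-1}e^{Cn^2}.$$
The series converges by \eqref{eq.sum}.

\step2 We prove that $P^\DD_t(z,\cdot)\le C_t\mu$ for all $z\in\DD$. Let $s_n=t-t/n$, so that $s_{n+1}-s_n=\ell_n$. For $1\le j\le\ell_n/h_n$, let $\mathscr G_{n,j}$ be the event that $[s_n+(j-1)h_n,\,s_n+jh_n]$ is $n$-good.

On $\{\sigma>t\}$, the range of $X$ on $[0,t]$ is relatively compact in $\DD$, because the position is continuous and the velocity is c\`adl\`ag. Also $h_n\le\ell_n$ for large $n$. Hence, on $\{\sigma>t\}$, the event $\mathscr G_{n,1}$ occurs for all large $n$. Considering the smallest $n\ge n_0$ for which some $\mathscr G_{n,j}$ occurs, we obtain
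$$\{\sigma>t\}\subset\bigcup_{n\ge n_0}\ \bigcup_{j}\ (\mathscr A_n\cap\mathscr G_{n,j}).$$
Here $\mathscr A_{n_0}$ is the sure event and, for $n>n_0$, $\mathscr A_n$ is the event that $\sigma>s_n$ and that no $\mathscr G_{n-1,j}$ occurs. The event $\mathscr A_n$ is determined at time $s_n$. By the Markov property at $s_{n-1}$, $\PP_z[\mathscr A_n]\le\epsilon_{n-1}$.

Apply the Markov property at both ends of the interval defining $\mathscr G_{n,j}$, and use \eqref{eq.good}. Since $\mu P^\DD_s\le\mu$ for all $s\ge0$,
\begin{align*}
\PP_z\big[\mathscr A_n\cap\mathscr G_{n,j},\ X_t\in A,\ t<\sigma\big]&\le\epsilon_{n-1}e^{Cn^2}\,\big(\mu P^\DD_{t-s_n-jh_n}\big)(A)\\
&\le\epsilon_{n-1}e^{Cn^2}\mu(A).
\end{align*}
There are at most $t/h_n$ values of $j$, a number which grows polynomially in $n$. Summing over $j$ and $n$, we conclude by \eqref{eq.sum}.

Steps 1 and 2 give the upper bound in Item a, since $t$ is arbitrary and
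$$P^\DD_{2t}(z,A)\le P^\DD_t\mathbf 1(z)\,\sup_{y\in\DD}P^\DD_t(y,A).$$

\step3 The lower bound. Let $C_t$ be the constant in the upper bound, and let $\psi$ be the Lebesgue density of $\mu$. Put $G=K_n\cap\{\psi\le n\}$, with $n$ so large that $C_t\,\mu(\varphi\mathbf 1_{\DD\setminus G})\le e^{-\lambda t}/2$. Split the two eigenvalue equations along $G$ and $\DD\setminus G$, and use the upper bound on $\DD\setminus G$. This gives
\begin{align*}
e^{-\lambda t}\varphi(z)&\le\|\varphi\|_\infty P^\DD_t(z,G)+\tfrac12e^{-\lambda t}\varphi(z),\\
e^{-\lambda t}\mu(A)&\le\int_GP^\DD_t(y,A)\mu(dy)+\tfrac12e^{-\lambda t}\mu(A).
\end{align*}
Thus $P^\DD_t(z,G)\ge c\varphi(z)$ and $(\mathbf 1_G\mu)P^\DD_t\ge c\mu$, with $c$ depending on $t$. By Item 1 of Proposition \ref{pr.min},
$$P^\DD_t(y,\cdot)\ge c\,\mathbf 1_G\Leb\ge\frac cn\,\mathbf 1_G\,\mu,\qquad y\in G .$$
Composing these three bounds yields $P^\DD_{3t}(z,\cdot)\ge c\varphi(z)\mu$. This completes the proof of Item a.

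\step4 Item b. With $\mathsf R_t$ as in \eqref{eq.ratio}, the eigenvalue equations give $\mathsf R_t=e^\lambda P^\DD_{1/2}\mathsf R_{t-1}P^\DD_{1/2}$ for $t\ge1$. By \eqref{eq.gap} and Steps 1 and 2,
$$|\mathsf R_t\mathbf 1_A(z)|\le Ce^{-\delta t}\,P^\DD_{1/2}\mathbf 1(z)\,\|P^\DD_{1/2}\mathbf 1_A\|_\infty\le Ce^{-\delta t}\varphi(z)\mu(A).$$
Insert this bound, for $A$ and for $\DD$, in \eqref{eq.ratio}. The factor $\nu(\varphi)$ cancels, and Item b follows. \qed

\subsection{Proof of Theorem \ref{th.ce}}
We use a domain made of rooms and passages. Write $x=(\bar x,x_d)\in\R^{d-1}\times\R$. For $n\ge1$, let $\mathscr R_n$ be the open ball with center $b_n=(2^{-n},0,\dots,0,1)$ and radius $2^{-n-2}$. The closures of these balls have disjoint projections on $\R^{d-1}$.

Let $z_n=(b_n,0)$ and let $\sigma_n$ be the exit time of the position from $\mathscr R_n$. By Theorem \ref{th.qsd} applied to $\mathscr R_n$, the time $\sigma_n$ is a.s.\ finite and
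$$\mathsf q_n:=\PP_{z_n}[\sigma_n>n]>0 .$$
Since $d\ge2$, the open lower hemisphere of $\partial\mathscr R_n$ is uncountable. It thus contains a point $a_n$ which is not an atom of the law of $x_{\sigma_n}$ under $\PP_{z_n}$. Consider the tube
$$\mathscr T_n=\{|\bar x-\bar a_n|<\rho_n,\ -1<x_d<1\}.$$
As $\rho_n\downarrow0$, the set $\mathscr T_n\cap\partial\mathscr R_n$ decreases to $\{a_n\}$. Choose $\rho_n$ so small that the projection of $\mathscr T_n$ lies in that of $\mathscr R_n$ and that $\PP_{z_n}[x_{\sigma_n}\in\mathscr T_n]\le\mathsf q_n/n$. The set
$$\OO=\big((-1,1)^{d-1}\times(-1,0)\big)\ \cup\ \bigcup_{n\ge1}(\mathscr R_n\cup\mathscr T_n)$$
is a bounded domain, and $\OO\cap\partial\mathscr R_n\subset\mathscr T_n$.

Fix $t>0$ and let $n\ge t$. Then $\PP_{z_n}[t<\sigma]\ge\mathsf q_n$. A path from $z_n$ which is alive and outside $\mathscr R_n$ at time $t$ satisfies $x_{\sigma_n}\in\mathscr T_n$. Therefore
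$$\PP_{z_n}[x_t\in\mathscr R_n\,|\,t<\sigma]\ge1-\frac1n .$$
On the other hand, $\mu(\mathscr R_n\times\R^d)\to0$ because the rooms are disjoint. Letting $n\to\infty$ proves the theorem. \qed

{\small
\begin{thebibliography}{99}

\bibitem{Banuelos} R.~Ba\~nuelos. Intrinsic ultracontractivity and eigenfunction estimates for Schr\"odinger operators. \emph{J. Funct. Anal.}, 100:181--206, 1991.

\bibitem{BB} R.~F. Bass and K.~Burdzy. Lifetimes of conditioned diffusions. \emph{Probab. Theory Related Fields}, 91:405--443, 1992.

\bibitem{BGNW} T.~Batisse, A.~Guillin, B.~Nectoux, and L.~Wu. On some topological and spectral properties of kinetic Langevin processes driven by L\'evy noises. \emph{Preprint arXiv:2604.05598}, 2026.

\bibitem{CCV} N.~Champagnat, K.~A. Coulibaly-Pasquier, and D.~Villemonais. Criteria for exponential convergence to quasi-stationary distributions and applications to multi-dimensional diffusions. In \emph{S\'eminaire de Probabilit\'es XLIX}, pages 165--182. Springer, 2018.

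\bibitem{Cipriani} F.~Cipriani. Intrinsic ultracontractivity of Dirichlet Laplacians in nonsmooth domains. \emph{Potential Anal.}, 3:203--218, 1994.

\bibitem{DS} E.~B. Davies and B.~Simon. Ultracontractivity and the heat kernel for Schr\"odinger operators and Dirichlet Laplacians. \emph{J. Funct. Anal.}, 59:335--395, 1984.

\bibitem{Davis} B.~Davis. Intrinsic ultracontractivity and the Dirichlet Laplacian. \emph{J. Funct. Anal.}, 100:162--180, 1991.

\bibitem{EK} S.~N. Ethier and T.~G. Kurtz. \emph{Markov Processes: Characterization and Convergence}. Wiley, 1986.

\bibitem{GNW} A.~Guillin, B.~Nectoux, and L.~Wu. Quasi-stationary distribution for strongly Feller Markov processes by Lyapunov functions and applications to hypoelliptic Hamiltonian systems. \emph{J. Eur. Math. Soc.}, 26(8):3047--3090, 2024.

\bibitem{HWZ} Z.~Hao, M.~Wu, and X.~Zhang. Schauder estimates for nonlocal kinetic equations and applications. \emph{J. Math. Pures Appl.}, 140:139--184, 2020.

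\bibitem{KW} K.~Kim and M.~Weidner. Boundary Harnack estimates of optimal order for kinetic Fokker--Planck equations. \emph{Preprint arXiv:2606.10185}, 2026.

\bibitem{KS} P.~Kim and R.~Song. Intrinsic ultracontractivity of nonsymmetric diffusions with measure-valued drifts and potentials. \emph{Ann. Probab.}, 36:1904--1945, 2008.

\bibitem{KKS} V.~Knopova, A.~Kulik, and R.~L. Schilling. Construction and heat kernel estimates of general stable-like Markov processes. \emph{Dissertationes Math.}, 569, 2021. arXiv:2005.08491.

\bibitem{KR} M.~G. Krein and M.~A. Rutman. Linear operators leaving invariant a cone in a Banach space. \emph{Uspekhi Mat. Nauk}, 3(1):3--95, 1948.

\bibitem{Kulczycki} T.~Kulczycki. Intrinsic ultracontractivity for symmetric stable processes. \emph{Bull. Polish Acad. Sci. Math.}, 46:325--334, 1998.

\bibitem{Kurtz} T.~G. Kurtz. Equivalence of stochastic equations and martingale problems. In \emph{Stochastic Analysis 2010}, pages 113--130. Springer, 2011.

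\bibitem{LRR} T.~Leli\`evre, M.~Ramil, and J.~Reygner. Quasi-stationary distribution for the Langevin process in cylindrical domains, part I: existence, uniqueness and long-time convergence. \emph{Stochastic Process. Appl.}, 144:173--201, 2022.

\bibitem{Marino} L.~Marino. Schauder estimates for degenerate stable Kolmogorov equations. \emph{Bull. Sci. Math.}, 162, 2020.

\bibitem{MM} L.~Marino and S.~Menozzi. Weak well-posedness for a class of degenerate L\'evy-driven SDEs with H\"older continuous coefficients. \emph{Stochastic Process. Appl.}, 162:106--170, 2023.

\bibitem{Ramil} M.~Ramil. Explicit two-sided estimates and exact boundary regularity for the kinetic Fokker--Planck equation. \emph{Preprint arXiv:2209.02378}, 2022.

\bibitem{SS} W.~Smith and D.~A. Stegenga. Exponential integrability of the quasi-hyperbolic metric on H\"older domains. \emph{Ann. Acad. Sci. Fenn. Ser. A I Math.}, 16:345--360, 1991.

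\bibitem{TTW} H.~Tanaka, M.~Tsuchiya, and S.~Watanabe. Perturbation of drift-type for L\'evy processes. \emph{J. Math. Kyoto Univ.}, 14:73--92, 1974.

\bibitem{Tough} O.~Tough. $L^\infty$-convergence to a quasi-stationary distribution. \emph{Preprint arXiv:2210.13581}, 2022.

\end{thebibliography}
}

\end{document}
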